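\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{definition}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title[Local well-posedness of the modified CH equation]
{On the local well-posedness of the modified Camassa-Holm equation
with cubic nonlinearity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Fu, Gui, Liu and Qu that the
modified Camassa-Holm equation with cubic nonlinearity is locally
well-posed in Besov spaces. Along its characteristics the equation
becomes an ordinary differential equation in a Banach algebra, and a
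Neumann series shows that the vector field is Lipschitz. Existence,
uniqueness and continuous dependence then follow from the contraction
principle and one lemma on changes of variable. The same argument covers
$B^s_{p,r}$ for $s>2+\frac1p$, $1\le p,r\le\infty$, and the critical
spaces $B^{2+1/p}_{p,1}$, $1\le p<\infty$.
\end{abstract}

\maketitle

\noindent{\small 2020 {\it Mathematics Subject Classification.}
35B30, 35G25.}

\section{Introduction}

The subject of this note is the initial-value problem for the modified
Camassa-Holm equation
\begin{equation}\label{mch}
\begin{cases}
m_t+(u^2-u_x^2)m_x+2u_xm^2+\gamma u_x=0,\quad m=u-u_{xx},
  & t>0,\ x\in\R,\\
u(0,x)=u_0(x), & x\in\R,
\end{cases}
\end{equation}
where $\gamma$ is a real constant. This integrable equation goes back to
Fokas \cite{Fok}, Fuchssteiner \cite{Fuc}, Olver and Rosenau \cite{OR}
and Qiao \cite{Qia}. It is a cubic relative of the Camassa-Holm (CH)
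equation \cite{CH}, and for $\gamma=0$ it too has peakons and breaking
waves \cite{GLOQ}.

Fu, Gui, Liu and Qu \cite[Theorems 3.1 and 3.2]{FGLQ} proved that
\eqref{mch} is locally well-posed in $B^s_{p,r}$ for
$s>\max\{2+\frac1p,\frac52\}$, and in $B^{5/2}_{2,1}$. They follow
Danchin's treatment of the CH equation \cite{Dan1,Dan2}. A sequence of
linear transport equations is solved, the solutions are bounded in one
norm and shown to converge in a weaker one, and continuity in the
original norm is recovered by a further argument. Himonas and
Mantzavinos \cite{HM} gave another proof in $H^s$, $s>\frac52$. For
$\gamma=0$, Geba \cite{Geb} has recently shown that well-posedness fails
in $H^{5/2}$.

Our aim is to prove the two theorems of \cite{FGLQ} directly (see
Theorems \ref{t1} and \ref{t2}). The velocity $u^2-u_x^2$ is the product
of $u+u_x$ and $u-u_x$, and each factor is obtained from $m$ by solving
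an equation of first order. Let $q(t,\xi)$ be the flow of this velocity,
and take as unknowns $K=1/q_\xi$ and $M=m\circ q$. Then \eqref{mch}
becomes
\begin{equation}\label{ode}
K_t=-WMK,\qquad M_t=-W\Big(M^2+\frac\gamma2\Big),
\end{equation}
where
\begin{equation}\label{W}
W=A_+-A_-,\qquad (1\mp K\pa_\xi)A_\pm=M .
\end{equation}
The flow itself does not appear here, and the coefficient $K$ is never
differentiated. For $K$ near $1$, the operators in \eqref{W} are
inverted by a Neumann series. So \eqref{ode} is an ordinary differential
equation in any Banach algebra of functions in which $1\pm\pa_\xi$ can
be inverted with a gain of one derivative. The algebra $B^{s-2}_{p,r}$
gives existence and continuous dependence, and the algebra of bounded
continuous functions gives uniqueness. No regularized problem, transport
or commutator estimate, or product law at negative regularity is needed,
and the critical case requires no additional work.

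The strategy is that of Ebin and Marsden \cite{EM}, as is the idea of
inverting a conjugated differential operator. It has been applied to the
CH equation and the $b$-family by Misio{\l}ek \cite{Mis}, Inci
\cite{Inc}, Linares, Ponce and Sideris \cite{LPS}, and Lee and Preston
\cite{LP}, among others. Treating the derivative of the flow as an
unknown is also familiar from the CH theory, see \cite{HR}. For
\eqref{mch} with $\gamma=0$, the conservation of $(m\circ q)q_\xi$ was
used in \cite{GLOQ}. The closest work is that of Gao and Liu \cite{GL},
who construct the flow for $\gamma=0$ and compactly supported
$m_0\in C^k$ by estimating an integral kernel; the product form of the
velocity occurs there. In Besov spaces, Ye, Yin and Guo \cite{YYG}
removed the analogue of the restriction $s>\frac52$ for the CH and
Novikov equations. They use Lagrangian coordinates for uniqueness, and
transport theory for existence and continuity. What we add is the
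observation that the system \eqref{ode}--\eqref{W} reduces the whole
Besov theory of \eqref{mch} to the algebra property and interpolation.

Section 2 recalls four textbook facts on Besov spaces, proves the lemma
on changes of variable, and derives \eqref{ode}. The well-posedness
theorems are stated and proved in Section 3.

\vskip 0.1cm
\noindent{\it Notation}. Functions are real-valued, and function spaces
are taken over $\R$. The space of bounded continuous functions is $C_b$,
and $C_b^1=\{f\in C_b:f'\in C_b\}$. Compositions and inverses refer to
the space variable, at fixed time. The letter $C$ stands for constants
that depend only on the indices of the spaces involved.

\section{Preliminaries}

Let $\Delta_j$, $j\ge-1$, be the nonhomogeneous Littlewood-Paley blocks,
and let $S_N=\sum_{j<N}\Delta_j$. The exponents $1\le p,r\le\infty$ are
fixed throughout.

\begin{definition}
For $\alpha\in\R$, the Besov space $B^\alpha=B^\alpha_{p,r}$ consists of
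the tempered distributions $f$ for which
$\|f\|_\alpha=\big\|(2^{j\alpha}\|\Delta_jf\|_{L^p})_{j\ge-1}
\big\|_{\ell^r}$ is finite.
\end{definition}

\begin{prop}\label{facts}
{\rm(\cite[Chapter 2]{BCD}, \cite[Chapter 6]{BL})}

{\rm i)} $B^\alpha$ is a Banach space. It embeds in $B^\beta$ for
$\beta<\alpha$, and in $L^p$ if $\alpha>0$. For $f\in B^\alpha$, the
smooth functions $S_Nf$ lie in $B^\beta$ for all $\beta$. They tend to
$f$ in $B^\beta$ for $\beta<\alpha$, and in $B^\alpha$ if $r<\infty$.

{\rm ii)} The derivative $\pa$ is bounded from $B^{\alpha+1}$ to
$B^\alpha$. The operators $1\pm\pa$ are bijections of $\mathcal S'$ that
map $B^{\alpha+1}$ isomorphically onto $B^\alpha$.

{\rm iii)} Suppose that
\begin{equation}\label{H}
\sigma>\tfrac1p,\qquad\text{or}\qquad
\sigma=\tfrac1p>0\ \text{ and }\ r=1.
\end{equation}
Then $B^\sigma\hookrightarrow C_b$ and
$\|fg\|_\sigma\le C\|f\|_\sigma\|g\|_\sigma$.

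{\rm iv)} Let $Z=B^\tau$ with $\tau>0$, or $Z=W^{1,p}$ with $\tau=1$.
For $0<\alpha<\tau$, $B^\alpha$ is the real interpolation space
$(L^p,Z)_{\alpha/\tau,r}$. In particular, a linear operator of norm at
most $\Lambda$ on both $L^p$ and $Z$ has norm at most $C\Lambda$ on
$B^\alpha$, and a bounded sequence in $Z$ that tends to $0$ in $L^p$
tends to $0$ in $B^\alpha$.
\end{prop}

From now on $\sigma$ satisfies \eqref{H}, and $\theta$ is any number
such that
\begin{equation}\label{theta}
\theta=\sigma\quad\text{if } r<\infty,\qquad\quad
\tfrac1p<\theta<\sigma\quad\text{if } r=\infty .
\end{equation}
Thus $B^\theta$ is also an algebra embedded in $C_b$, and $S_Nf\to f$ in
$B^\theta$ whenever $f\in B^\sigma$.

The first lemma will carry us back from $\xi$ to $x$. Statements of this
kind are well known (see \cite{IKT} for Sobolev spaces), and we include
the proof. Let $\cD$ be the set of $C^1$ diffeomorphisms $\eta$ of $\R$
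such that
\[
\eta'=(1+k)\circ\eta\quad\text{for some $k$ with}\quad
\|k\|_\sigma\le1,\quad \|k\|_{L^\infty}\le\tfrac12 .
\]

\begin{lem}\label{comp}
Fix a non-integer $\tau\in(\sigma,\sigma+1)$.

{\rm i)} $\|f\circ\eta\|_\alpha\le C\|f\|_\alpha$ for all $\eta\in\cD$
and $0<\alpha\le\tau$.

{\rm ii)} If $f_n\to f$ in $B^\sigma$, and $\eta_n,\eta\in\cD$ satisfy
$\|\eta_n-\eta\|_{L^\infty}\to0$, then $f_n\circ\eta_n\to f\circ\eta$ in
$B^\theta$.
\end{lem}

\begin{proof}
i) Since $\frac12\le\eta'\le\frac32$, composition with $\eta$ is bounded
on $L^p$ and on $W^{1,p}$. Interpolation gives the estimate for
$0<\alpha<1$. Likewise, multiplication by $1+k$ is bounded on $L^p$ and
on $B^\sigma$, hence on $B^\alpha$ for $0<\alpha<\sigma$. If the
estimate holds for such an $\alpha$, the chain rule gives
\[
\|f\circ\eta\|_{\alpha+1}\le C\|(1+\pa)(f\circ\eta)\|_\alpha
=C\big\|\big(f+(1+k)f'\big)\circ\eta\big\|_\alpha
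\le C\|f\|_{\alpha+1}.
\]
As $\tau-1<\sigma$, finitely many such steps lead from the fractional
part of $\tau$ to $\tau$. Interpolation between $L^p$ and $B^\tau$ gives
the remaining values of $\alpha$.

ii) Let $g=S_Nf$. By i), the sequence $g\circ\eta_n-g\circ\eta$ is
bounded in $B^\tau$. Each map $\lambda\eta_n+(1-\lambda)\eta$,
$0\le\lambda\le1$, has derivative at least $\frac12$, so
\begin{align*}
\|g\circ\eta_n-g\circ\eta\|_{L^p}
&\le\|\eta_n-\eta\|_{L^\infty}\int_0^1
\|g'\circ(\lambda\eta_n+(1-\lambda)\eta)\|_{L^p}\,d\lambda\\
&\le2\|\eta_n-\eta\|_{L^\infty}\|g'\|_{L^p}\longrightarrow0 .
\end{align*}
By Proposition \ref{facts} iv), $g\circ\eta_n\to g\circ\eta$ in
$B^\theta$. Applying i) to $f_n-g$ and to $f-g$, we get
$\limsup_n\|f_n\circ\eta_n-f\circ\eta\|_\theta\le C\|f-S_Nf\|_\theta$.
Now let $N\to\infty$.
\end{proof}

We turn to the equation. For $m\in C_b$, the only bounded solution of
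$u-u_{xx}=m$ is $u=\frac12e^{-|x|}*m$. The functions
$a_\pm=u\pm u_x$ belong to $C_b^1$ and satisfy
\begin{equation}\label{a}
(1\mp\pa_x)a_\pm=m .
\end{equation}
They are the only bounded solutions of \eqref{a}, because $e^{\pm x}$ is
unbounded. In particular $1\mp\pa$ is an isomorphism from $C_b^1$ onto
$C_b$. The velocity $v=u^2-u_x^2=a_+a_-$ has derivative $v_x=2u_xm$, so
the equation in \eqref{mch} is
\begin{equation}\label{cons}
m_t+(vm)_x+\gamma u_x=0 .
\end{equation}
By a {\it continuous solution} on $[0,T]$ we mean a bounded continuous
function $m$ on $[0,T]\times\R$ that satisfies \eqref{cons} in the sense
of distributions.

Let $m$ be any bounded continuous function on $[0,T]\times\R$. Then $v$
and $v_x$ are bounded and continuous. Hence the flow defined by
$q_t=v\circ q$, $q(0,\xi)=\xi$, is of class $C^1$, with
$q_\xi=\exp\int_0^tv_x\circ q\,dt'$, and each $q(t,\cdot)$ is a
diffeomorphism of $\R$. Put
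\begin{equation}\label{lag}
K=1/q_\xi,\qquad M=m\circ q,\qquad A_\pm=a_\pm\circ q,\qquad
W=2u_x\circ q .
\end{equation}

\begin{lem}\label{equiv}
The functions \eqref{lag} satisfy \eqref{W}, $q_t=A_+A_-$ and
$K_t=-WMK$. Moreover, $m$ is a continuous solution if and only if
$M_t=-W(M^2+\frac\gamma2)$.
\end{lem}

\begin{proof}
The first assertions follow from \eqref{a}, the chain rule and
$v_x\circ q=WM$. For the last one, the substitution $\Phi=\phi\circ q$
is a bijection of $C_c^1((0,T)\times\R)$. Since
$\Phi_t=(\phi_t+v\phi_x)\circ q$ and $dx=d\xi/K$,
\[
\iint\big(m(\phi_t+v\phi_x)-\gamma u_x\phi\big)\,dx\,dt
=\iint\Big(\frac MK\,\Phi_t-\frac{\gamma W}{2K}\,\Phi\Big)\,d\xi\,dt .
\]
So \eqref{cons} is equivalent to $(M/K)_t=-\gamma W/(2K)$. This may be
read in the classical sense, as $M/K$ and $W/K$ are continuous. In view
of $K_t=-WMK$, it is equivalent to the stated equation for $M$.
\end{proof}

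The last lemma says that \eqref{ode} is an ordinary differential
equation for the pair $(k,M)$, where $k=K-1$. We give $X\times X$ the
maximum norm.

\begin{lem}\label{lip}
Let $(X,X^1)$ be $(B^\sigma,B^{\sigma+1})$ or $(C_b,C_b^1)$. There is
$\delta\in(0,1]$ with the following properties. If $\|k\|_X\le\delta$
and $M\in X$, then $\|k\|_{L^\infty}\le\frac12$, and \eqref{W} with
$K=1+k$ has unique solutions $A_\pm\in X^1$. For every $R>0$, the maps
$(k,M)\mapsto A_\pm\in X^1$ and
\[
F(k,M)=-\Big(WM(1+k),\ W\big(M^2+\tfrac\gamma2\big)\Big)\in X\times X
\]
are bounded and Lipschitz on
$\Omega_R=\{(k,M):\|k\|_X\le\delta,\ \|M\|_X\le R\}$.
\end{lem}

\begin{proof}
Let $L_k=1\mp(1+k)\pa:X^1\to X$. Then $L_0$ is an isomorphism, and
$\|L_k-L_l\|\le C\|k-l\|_X$ because $X$ is an algebra. For small
$\delta$ and $\|k\|_X\le\delta$, the Neumann series shows that $L_k$ is
invertible with $\|L_k^{-1}\|\le2\|L_0^{-1}\|$. The identity
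$L_k^{-1}-L_l^{-1}=L_k^{-1}(L_l-L_k)L_l^{-1}$ shows that $L_k^{-1}$ is
Lipschitz in $k$. This proves the claim for $A_\pm=L_k^{-1}M$, and $F$
is a polynomial in $k,M,A_\pm$ without constant term. Finally,
$X\hookrightarrow C_b$ gives $\|k\|_{L^\infty}\le\frac12$ for small
$\delta$.
\end{proof}

\section{Local well-posedness}

\subsection{Local existence}
The solution spaces are those of \cite{FGLQ}.

\begin{definition}
For $T>0$, let
\begin{align*}
E^s_{p,r}(T)&=C([0,T];B^s_{p,r})\cap C^1([0,T];B^{s-1}_{p,r})
\quad\text{if } r<\infty,\\
E^s_{p,\infty}(T)&=L^\infty([0,T];B^s_{p,\infty})\cap
\mathrm{Lip}([0,T];B^{s-1}_{p,\infty}).
\end{align*}
As usual, the $L^\infty$ condition means that
$\|u(t)\|_{B^s_{p,\infty}}$ is essentially bounded.
\end{definition}

\begin{thm}\label{t1}
Let $1\le p,r\le\infty$, $s>2+\frac1p$ and $\gamma\in\R$. For every ball
in $B^s_{p,r}$ there is $T>0$ such that, for each $u_0$ in the ball,
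\eqref{mch} has exactly one solution $u\in E^s_{p,r}(T)$. The map
$u_0\mapsto u$ is continuous from the ball into
\[
C([0,T];B^{s'}_{p,r})\cap C^1([0,T];B^{s'-1}_{p,r}),
\]
with $s'=s$ if $r<\infty$, and with any $s'<s$ if $r=\infty$.
\end{thm}

\begin{rmk}
Theorem 3.1 of \cite{FGLQ} is the case
$s>\max\{2+\frac1p,\frac52\}$. The condition $s>\frac52$ plays no role
below.
\end{rmk}

We begin with uniqueness, which holds in a larger class.

\begin{prop}\label{uniq}
Two continuous solutions on $[0,T]$ that agree at $t=0$ are equal.
\end{prop}

\begin{proof}
Let $m_0$ be the common initial value. For each of the two solutions,
form the functions \eqref{lag} and put $Y=(K-1,M)$. The functions $K$,
$1/K$, $M$ and $A_\pm$ are bounded. By Lemma \ref{equiv},
$A_\pm(t)\in C_b^1$, and $Y$ is a Lipschitz curve in $C_b\times C_b$
issuing from $(0,m_0)$. So on some interval $[0,t_0]$, $t_0>0$, both
curves stay in a set $\Omega_R$ of Lemma \ref{lip}, with $X=C_b$, and
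satisfy
\begin{equation}\label{int}
Y(t)=(0,m_0)+\int_0^tF(Y(t'))\,dt' .
\end{equation}
By Gronwall's inequality they coincide on $[0,t_0]$. Then so do the
functions $A_\pm$, the flows $q=\xi+\int_0^tA_+A_-\,dt'$, and the
solutions $m=M\circ q^{-1}$. By continuity there is a largest $t_1\le T$
such that the solutions agree on $[0,t_1]$. Restarting the argument at
$t_1$ shows that $t_1=T$.
\end{proof}

Existence and continuous dependence are obtained together.

\begin{lem}\label{exist}
Assume \eqref{H} and \eqref{theta}, and let $R>0$. There is $T>0$,
independent of $\theta$, such that each $m_0$ with $\|m_0\|_\sigma\le R$
is the initial value of a continuous solution $m$ on $[0,T]$. It
satisfies $\|m(t)\|_\sigma\le C(R+1)$, and the map
$(t,m_0)\mapsto m(t)$ is continuous from
$[0,T]\times\{\|m_0\|_\sigma\le R\}$ into $B^\theta$.
\end{lem}

\begin{proof}
Take $X=B^\sigma$ in Lemma \ref{lip}. Let $\Lambda$ bound both $F$ and
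its Lipschitz constant on $\Omega_{R+1}$, and let
$T=\delta/(2\Lambda)$. The right side of \eqref{int} maps
$C([0,T];\Omega_{R+1})$ into itself and contracts distances by the
factor $\frac12$. Its fixed point $Y=(k,M)$ solves \eqref{ode} with
$K=1+k$, and $Y(t)\in B^\sigma\times B^\sigma$ is a Lipschitz function
of $(t,m_0)$. Consequently so is $A_\pm(t)\in
B^{\sigma+1}\hookrightarrow C_b^1$.

Define $q=\xi+\int_0^tA_+A_-\,dt'$. By \eqref{W} and \eqref{ode},
\[
(A_+A_-)_\xi=\frac{(A_+-M)A_-+A_+(M-A_-)}{K}=\frac{WM}{K}
=\Big(\frac1K\Big)_t .
\]
Since $K(0)=1$, it follows that $q_\xi=1/K\in[\frac23,2]$. Therefore
$q(t,\cdot)$ has an inverse $\eta(t,\cdot)$, with $\eta_x=K\circ\eta$.
In other words $\eta(t,\cdot)\in\cD$.

Set $m=M\circ\eta$, a bounded continuous function on $[0,T]\times\R$
with $m(0)=m_0$. By \eqref{W}, the functions $A_\pm\circ\eta$ are
bounded solutions of \eqref{a}, so they equal $a_\pm$. Thus
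$q_t=v\circ q$, and $K,M,A_\pm,W$ are exactly the functions \eqref{lag}
attached to $m$. By Lemma \ref{equiv}, $m$ is a continuous solution. The
bound on $\|m(t)\|_\sigma$ follows from Lemma \ref{comp} i).

Finally, $M(t)\in B^\sigma$ and $q(t)-\mathrm{id}\in C_b$ depend
continuously on $(t,m_0)$. For two such maps $q,\tilde q$ with inverses
$\eta,\tilde\eta$, we have
\[
\|\eta-\tilde\eta\|_{L^\infty}
=\|\eta\circ\tilde q-\eta\circ q\|_{L^\infty}
\le\tfrac32\|\tilde q-q\|_{L^\infty}.
\]
So Lemma \ref{comp} ii) gives the continuity of $m(t)$ in $B^\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\sigma=s-2$, which satisfies \eqref{H}, and let $\theta$ be as in
\eqref{theta}. By Proposition \ref{facts} ii), $u\mapsto m=u-u_{xx}$ is
an isomorphism from $B^{\alpha+2}$ onto $B^\alpha$ for every $\alpha$.

Any $u\in E^s_{p,r}(T)$ belongs to $C([0,T];B^{\theta+2})$. Indeed, if
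$r=\infty$, then $u$ and its blocks $\Delta_ju$ are continuous into
$L^p$, so $\|u(t)\|_s$ is bounded for all $t$ and Proposition
\ref{facts} iv) applies. Hence $m\in C([0,T];C_b)$, and uniqueness
follows from Proposition \ref{uniq}.

Lemma \ref{exist} provides a time $T$ and, for each $u_0$ in the given
ball, a solution $u$ that is bounded in $B^s$. Since $[0,T]$ is compact,
the joint continuity in that lemma means that $u_0\mapsto u$ is
continuous into $C([0,T];B^{\theta+2})$. By \eqref{cons},
\[
u_t=\mathcal N(u):=-\pa_x(1-\pa_x^2)^{-1}
\big((u^2-u_x^2)(u-u_{xx})+\gamma u\big).
\]
For $\alpha=\theta$ and for $\alpha=\sigma$, the space $B^\alpha$ is an
algebra, so $\mathcal N:B^{\alpha+2}\to B^{\alpha+1}$ is bounded and
Lipschitz on bounded sets. Taking $\alpha=\theta$, we see that
$u_0\mapsto u$ is also continuous into $C^1([0,T];B^{\theta+1})$. This
finishes the proof when $r<\infty$. When $r=\infty$, the number
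$\theta+2$ can be taken arbitrarily close to $s$, which gives the
asserted continuity. Taking $\alpha=\sigma$, we see that
$2^{j(s-1)}\|\Delta_ju_t\|_{L^p}$ is bounded uniformly in $j$ and $t$.
Integration in time gives
$u\in\mathrm{Lip}([0,T];B^{s-1}_{p,\infty})$.
\end{proof}

\begin{rmk}
For $\gamma=0$, the map $u_0\mapsto u$ is known not to be uniformly
continuous \cite{HM,HTT}. In the proof above, the dependence on the data
is Lipschitz up to the final composition $M\circ\eta$, which is
therefore the only source of this loss.
\end{rmk}

\subsection{Critical case}
The case $p=2$ of the next statement is \cite[Theorem 3.2]{FGLQ}.

\begin{thm}\label{t2}
Let $1\le p<\infty$, $r=1$ and $s=2+\frac1p$. Then the conclusions of
Theorem \ref{t1} hold. Moreover, each $u_0\in B^s_{p,1}$ has a maximal
existence time $T^*\in(0,\infty]$, and for every $T<T^*$ the solution
map is continuous from a neighborhood of $u_0$ into $E^s_{p,1}(T)$.
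\end{thm}

\begin{proof}
The proof of Theorem \ref{t1} used only that $\sigma=s-2$ satisfies
\eqref{H}, and this is true here. By Proposition \ref{uniq}, the local
solutions join into a maximal one on an interval $[0,T^*)$. For $T<T^*$,
its values on $[0,T]$ lie in an open ball of $B^s_{p,1}$. The local
existence time is uniform on that ball, so finitely many applications of
the local statement give existence and continuous dependence on $[0,T]$
for all data near $u_0$.
\end{proof}

\end{document}
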